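\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}
\title[Quantum Dynamics via a Test Vector]{Quantum Dynamics via a Test Vector: A Short Proof of the General Upper Bounds Without Time-Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik and Tcheremchantsev bounded the outside probabilities of a
discrete one-dimensional Schr\"odinger operator, without
time-averaging, in terms of transfer matrix norms at complex
energies. We give a short self-contained proof of their theorem.
The main step is to apply the inequality
$|\Im z| \, \|w\| \le \|(H-z)w\|$ to one explicit vector. The proof
needs no auxiliary operators, no contour and no Combes--Thomas
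estimate. It also lowers the prefactor in the bound from $t^4$ to
$t^3$ and gives explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rate at which a wavepacket can leave the
origin under the dynamics generated by the Schr\"odinger operator
\begin{equation}\label{f.oper}
[Hu](n) = u(n+1) + u(n-1) + V(n) u(n)
\end{equation}
in $\ell^2(\Z)$, with a bounded potential $V : \Z \to \R$. For the
initial state $\delta_0$, the right and left outside probabilities
are
$$
P_r(N,t) = \sum_{n \ge N} |\langle e^{-itH} \delta_0, \delta_n \rangle|^2,
\qquad
P_l(N,t) = \sum_{n \le -N} |\langle e^{-itH} \delta_0, \delta_n \rangle|^2 .
$$

The main theorem of Damanik and Tcheremchantsev
\cite[Theorem~1]{dt08} says that these quantities are small once
the transfer matrices at energies $E + it^{-1}$ have become large.
Our purpose is to give a simpler proof of it.

We first fix the notation. For $z \in \C$, let
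$$
T(m,z) = \begin{pmatrix} z - V(m) & -1 \\ 1 & 0 \end{pmatrix},
\qquad
\Phi(n,z) = \begin{cases}
T(n,z) \cdots T(1,z) & n \ge 1, \\
\mathrm{Id} & n = 0, \\
T(n+1,z)^{-1} \cdots T(0,z)^{-1} & n \le -1.
\end{cases}
$$
The transfer matrix $\Phi(n,z)$ has determinant one, and it maps
$(v(1),v(0))^\top$ to $(v(n+1),v(n))^\top$ whenever $v$ solves
\begin{equation}\label{f.eve}
v(k+1) + v(k-1) + V(k) v(k) = z v(k).
\end{equation}
Set
$$
M_r(N,z) = \max_{0 \le n \le N-1} \|\Phi(n,z)\|,
\qquad
M_l(N,z) = \max_{-N+1 \le n \le 0} \|\Phi(n,z)\|.
$$

\begin{theorem}\label{t.main}
Let $V$ be bounded and real, and let $K \ge 4$ satisfy
$\sigma(H) \subseteq [-K+1,K-1]$. For all $t > 0$ and $N \ge 1$,
\begin{align*}
P_r(N,t) & \lesssim e^{-2N/K} + \min\{t^3,t^4\}
\int_{-K}^K M_r(N,E+it^{-1})^{-2} \, dE, \\
P_l(N,t) & \lesssim e^{-2N/K} + \min\{t^3,t^4\}
\int_{-K}^K M_l(N,E+it^{-1})^{-2} \, dE,
\end{align*}
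with implicit constants determined by $K$ alone.
\end{theorem}

With $t^4$ in place of $\min\{t^3,t^4\}$, this is
\cite[Theorem~1]{dt08}. The power $t^3$ is the one that appears in
the time-averaged bound \cite[Theorem~7]{dt07}, so nothing is lost
in the power of $t$ by dropping the average.

The theorem is usually applied to the moments of the position
operator and their transport exponents,
$$
\langle |X|_{\delta_0}^p \rangle(t)
= \sum_{n \in \Z} |n|^p |\langle e^{-itH} \delta_0, \delta_n \rangle|^2,
\qquad
\beta^+_{\delta_0}(p) = \limsup_{t \to \infty}
\frac{\log \langle |X|_{\delta_0}^p \rangle(t)}{p \log t}.
$$
For completeness, we also derive the moment bound of
\cite[Corollary~1]{dt08}.

\begin{coro}\label{c.main}
In the setting of Theorem~\ref{t.main}, let $C > 0$ and
$0 < \alpha < 1$. Assume that, for both choices of sign,
$$
\int_{-K}^K \Big( \max_{1 \le \pm n \le Ct^\alpha}
\|\Phi(n,E+it^{-1})\| \Big)^{-2} dE
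$$
decays faster than every power of $t$ as $t \to \infty$. Then
$\beta^+_{\delta_0}(p) \le \alpha$ for all $p > 0$.
\end{coro}

Let us compare our argument with the earlier ones. The proof in
\cite{dt08} writes $e^{-itH}$ as a Dunford integral over a
rectangle and treats three of its sides with the Combes--Thomas
estimate. On the fourth side it refers to \cite{dt07} for the
central step, a bound for the tail of the Green function in terms
of transfer matrices. That bound is obtained by comparing $H$ with
auxiliary operators whose potentials are constant beyond a given
site. Jitomirskaya and Schulz-Baldes \cite[Proposition~2]{jsb} gave
a streamlined version of this step for Jacobi matrices, and theirs
is the closest earlier argument known to us. They decouple a
half-line operator at a site, identify finite-volume Green
functions with ratios of transfer matrix entries by Cramer's rule,
and return to the whole line by a second resolvent identity. Their
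whole-line bound carries $t^6$ rather than $t^4$. The combination
of a contour integral with the Combes--Thomas estimate is also used
in later work, such as \cite{m,ss}.

We keep the plan of \cite{dt07,dt08}, which is to control the
dynamics through the resolvent on the line $\Im z = t^{-1}$. The
main simplification is in the central step, Lemma~\ref{l.test}
below. We glue an arbitrary solution of \eqref{f.eve} to the Green
function and observe that $H - z$ annihilates the result except at
three sites. The trivial resolvent bound for $H$ itself then gives
the estimate. In addition, the contour is replaced by the Poisson
kernel, and the Combes--Thomas estimate by a geometric series.

The tools themselves are classical. The glued vector is modeled on
the product formula for the Green function of a Jacobi operator
\cite[Chapter~1]{t}. The identity
$\int \|(H-z)^{-1}\delta_0\|^2 \, dE = \pi t$ below is the
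normalization in the Parseval formula of
\cite[Lemma~3.2]{kkl}. Polynomial approximation of the inverse is a
standard way to prove off-diagonal decay for band matrices
\cite{dms}. No result of these works is needed in what follows.
The lower bounds for the Fibonacci Hamiltonian in \cite{dt08} are
independent of Theorem~\ref{t.main} and are not considered here.

\section{Upper Bounds for Outside Probabilities from One Test Vector}

This section contains the proofs of Theorem~\ref{t.main} and
Corollary~\ref{c.main}. We may take $N$ to be an integer, since
replacing $N$ by $\lceil N \rceil$ leaves the outside probabilities
unchanged and does not increase the claimed bounds. Fix $t > 0$ and
write
$$
z = E + it^{-1}, \qquad u_z = (H-z)^{-1} \delta_0 .
$$
Let $\chi_a$ be the indicator function of $\{n \in \Z : n \ge a\}$,
so that $P_r(N,t) = \|\chi_N e^{-itH} \delta_0\|^2$.

\begin{lemma}\label{l.poisson}
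We have
$$
P_r(N,t)^{1/2} \le \int_\R \|\chi_N u_z\| \, dE
\qquad \text{and} \qquad
\int_\R \|u_z\|^2 \, dE = \pi t .
$$
\end{lemma}

\begin{proof}
For real $x$, the function $\Im (x-z)^{-1} = t^{-1} |x-z|^{-2}$ of
$E$ is the Poisson kernel, whose Fourier transform is
\begin{equation}\label{f.poisson}
\int_\R e^{-isE} \Im \frac{1}{x-z} \, dE = \pi e^{-|s|/t} e^{-isx},
\qquad s \in \R .
\end{equation}
The integral converges uniformly for $x \in \sigma(H)$, so we may
substitute $H$ for $x$. Since $H$ has real entries,
$(H - \bar z)^{-1}\delta_0 = \overline{u_z}$. Thus $s = t$ gives
$$
e^{-itH} \delta_0 = \frac{e}{\pi} \int_\R e^{-itE} \Im u_z \, dE,
$$
where the imaginary part is taken entrywise. Multiplying by
$\chi_N$, taking norms and using $e < \pi$ proves the first claim.
For the second, integrate \eqref{f.poisson} with $s = 0$ against
the spectral measure $\mu$ of $\delta_0$, and recall that
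$\|u_z\|^2 = \int |x-z|^{-2} \, d\mu(x)$.
\end{proof}

\begin{lemma}\label{l.far}
If $|z| \ge K$, then $\|\chi_N u_z\| \le K^2 e^{-N/K} |z|^{-2}$.
\end{lemma}

\begin{proof}
Since $\|H\| \le K-1$, we have
$u_z = - \sum_{j \ge 0} z^{-j-1} H^j \delta_0$. Moreover,
$\chi_N H^j \delta_0 = 0$ for $j < N$. Hence
\[
\|\chi_N u_z\| \le |z|^{-2} \sum_{j \ge N} K^{1-j} (K-1)^j
= K^2 (1 - K^{-1})^N |z|^{-2} \le K^2 e^{-N/K} |z|^{-2}. \qedhere
\]
\end{proof}

\begin{lemma}\label{l.test}
For every $E \in \R$, we have
$M_r(N,z) \, \|\chi_N u_z\| \le \sqrt{8} \, t \, \|u_z\|$.
\end{lemma}

\begin{proof}
Write $u = u_z$, and note that $u$ satisfies \eqref{f.eve} at all
sites $k \ge 1$. Let $v$ be any solution of \eqref{f.eve} with
$|v(0)|^2 + |v(1)|^2 = 1$, let $0 \le m \le N$, and put
$$
w = u(m) \, \chi_1 v + \chi_{m+1} \big( v(m) u - u(m) v \big).
$$
Thus $w$ equals $0$ for $k \le 0$, equals $u(m) v$ for
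$0 < k \le m$, and equals $v(m) u$ for $k > m$. In particular,
$w \in \ell^2(\Z)$ and $\chi_N w = v(m) \chi_N u$.

If a sequence $f$ satisfies \eqref{f.eve} at all sites $k > a$,
then \eqref{f.oper} gives, entrywise,
$(H-z)(\chi_{a+1} f) = f(a+1) \delta_a - f(a) \delta_{a+1}$. Apply
this to both terms of $w$. Since $v(m) u - u(m) v$ vanishes at $m$,
we find
$$
(H-z) w = u(m) \big( v(1) \delta_0 - v(0) \delta_1 \big) + W \delta_m,
\qquad
W = v(m) u(m+1) - u(m) v(m+1).
$$
As $\det \Phi(m,z) = 1$, the Wronskian $W$ equals
$v(0) u(1) - u(0) v(1)$, and so $|W| \le \|u\|$. Using
$\|(H-z)^{-1}\| \le t$, we obtain
$$
|v(m)| \, \|\chi_N u\| \le \|w\| \le t \, \|(H-z) w\|
\le t \, \big( |u(m)| + |W| \big) \le 2t \, \|u\| .
$$
For $0 \le n \le N-1$, this applies to $m = n$ and $m = n+1$, that
is, to both entries of $\Phi(n,z) (v(1),v(0))^\top$. Since
$(v(1),v(0))^\top$ is an arbitrary unit vector, the lemma follows.
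\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $I = \{E \in \R : |z| < K\}$. Outside $I$ we have
$|z| \ge \max\{K,|E|\}$, and
$\int_\R \max\{K,|E|\}^{-2} \, dE = 4/K$. We split the first
integral in Lemma~\ref{l.poisson}, using Lemma~\ref{l.far} outside
$I$ and Lemma~\ref{l.test} on $I$:
$$
P_r(N,t)^{1/2} \le 4K e^{-N/K}
+ \sqrt{8} \, t \int_I \frac{\|u_z\|}{M_r(N,z)} \, dE .
$$
The Cauchy--Schwarz inequality and $\int \|u_z\|^2 \, dE = \pi t$
now give
\begin{equation}\label{f.right}
P_r(N,t) \le 32 K^2 e^{-2N/K} + 16 \pi \, t^3 \int_I M_r(N,z)^{-2} \, dE .
\end{equation}

For the left side, let a tilde refer to the reflected potential
$\widetilde V(n) = V(-n)$. Reflection preserves the spectrum, and
$P_l = \widetilde P_r$. With
$S = \left( \begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix} \right)$
we have $T(m,z)^{-1} = S \, T(m,z) S$, and hence
$$
\Phi(-n-1,z) = S \, \widetilde\Phi(n,z) \, T(0,z) \, S, \qquad n \ge 0 .
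$$
For $E \in I$, we have
$\|T(0,z)\| \le |z| + |V(0)| + 1 \le 2K$, because
$|V(0)| \le \|H\| \le K-1$. Therefore
$M_l(N,z) \le 2K \widetilde M_r(N,z)$ on $I$, and \eqref{f.right}
for $\widetilde V$ yields
\begin{equation}\label{f.left}
P_l(N,t) \le 32 K^2 e^{-2N/K} + 64 \pi K^2 \, t^3 \int_I M_l(N,z)^{-2} \, dE .
\end{equation}

Finally, $I \subseteq [-K,K]$, and $I$ is empty unless $t > 1/K$,
in which case $t^3 \le K \min\{t^3,t^4\}$. So \eqref{f.right} and
\eqref{f.left} imply the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.main}]
Take $N = \lfloor Ct^\alpha \rfloor + 1$. By Theorem~\ref{t.main},
$P_r(N,t) + P_l(N,t)$ decays faster than every power of $t$. Since
$\langle H^j \delta_0, \delta_n \rangle = 0$ for $j < |n|$, Taylor's
formula for $e^{-itx}$ gives
$$
|\langle e^{-itH} \delta_0, \delta_n \rangle|
\le \frac{(Kt)^{|n|}}{|n|!} \le 2^{-|n|}
\qquad \text{for } |n| \ge 6Kt .
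$$
Consequently,
\[
\langle |X|_{\delta_0}^p \rangle(t)
\le N^p + (6Kt)^p \big( P_r(N,t) + P_l(N,t) \big)
+ \sum_{n \in \Z} |n|^p 4^{-|n|} = O(t^{\alpha p}). \qedhere
\]
\end{proof}

\noindent\textit{Remarks.} (a) Since $\|u_z\| \le t$,
Lemma~\ref{l.test} contains the pointwise estimate
$\|\chi_N u_z\|^2 \le 8 t^4 M_r(N,z)^{-2}$. This is the kind of
bound that \cite{dt08} takes from \cite{dt07}. The gain of one
power of $t$ comes from keeping $\|u_z\|$ under the integral.

(b) One may use \eqref{f.poisson} with any $|s| \le t$ instead of
$s = t$. Hence Theorem~\ref{t.main} remains true with
$\sup_{|s| \le t} P_r(N,s)$ and $\sup_{|s| \le t} P_l(N,s)$ on the
left-hand sides.

\end{document}
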